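\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Hor}{\mathrm{H}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{H\"ormander's estimate for the Dirac equation\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ji and Zhu solved the Dirac equation on surfaces with H\"ormander's weighted
$L^2$-estimate. We extend their theorem to every dimension, for $C^2$ weights
such that the sum of the two smallest eigenvalues of the Hessian is at least a
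fixed fraction of the Laplacian. On $\R^n$ no other hypothesis is needed, and
the condition is necessary if the estimate is to be uniform under positive
multiples and linear perturbations of the weight. For a general Dirac bundle
the estimate holds when the Laplacian of the weight is large relative to the
geometry. For quadratic weights we find the sharp constant. We also show that
this constant fails for general convex weights in every dimension $n\geq3$, by
a factor that is at least exponential in $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be the Dirac operator of a Dirac bundle $\bS$ over an $n$-dimensional
Riemannian manifold $M$. We study the equation
\begin{equation}\label{Dirac}
Du=f
\end{equation}
in weighted $L^2$-spaces. Given $\varphi\in C^2(M)$ and a continuous function
$V\geq0$, we say that $\Hor(\varphi,V)$ \emph{holds} if \eqref{Dirac} has a
distributional solution with
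\begin{equation}\label{H}
\int_M|u|^2e^{-\varphi}\leq\int_M\frac{|f|^2}{V}e^{-\varphi}
\end{equation}
whenever the right side is finite (here $0/0=0$). This property passes to open
subsets, since $f$ can be extended by zero.

The main theorem of Ji and Zhu (Theorem 1.1 of \cite{JZ}) is the analogue of
H\"ormander's theorem \cite{H2} for $\bar\partial$: if $n=2$, then
$\Hor(\varphi,\Delta\varphi+2\lambda_\bS)$ holds as soon as
$\Delta\varphi+2\lambda_\bS\geq0$. Here $\lambda_\bS$ is the smallest
eigenvalue of the curvature term in the Bochner formula. For $n\geq3$ their
method requires
\begin{equation}\label{JZ-condition}
\Delta\varphi+2\lambda_\bS\geq a|\nabla\varphi|^2
\quad\text{for some }a>1-\tfrac2n .
\end{equation}
On $\R^n$ this makes $e^{-a\varphi}$ superharmonic, so $\varphi$ grows at most
logarithmically. Recently Ren and Zhang \cite{RZ} showed that for $n\geq3$ the
property $\Hor(\varphi,c\Delta\varphi)$ fails for every $c>0$ when
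$\varphi=n\log|x|$ outside the unit ball. They also obtained estimates for
three kinds of weights: $|x|^m$, $x_1^2$, and quadratic forms close to $|x|^2$.

In this paper we determine a condition on the Hessian under which the
two-dimensional theorem survives, and show that it cannot be weakened. Let
$\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $\nabla^2\varphi$, and put
\[
\kappa_\varphi=\mu_1+\mu_2 .
\]
This is the least trace of $\nabla^2\varphi$ on a tangent $2$-plane. Functions
with $\kappa_\varphi\geq0$ are the $2$-plurisubharmonic functions of Harvey and
Lawson \cite{HL}. They occur as weights for the exterior derivative in
\cite{JLY}.

\begin{definition}
Let $\delta>0$. A $C^2$ function $\varphi$ is \emph{$\delta$-pinched} if
$\kappa_\varphi\geq\delta\Delta\varphi\geq0$.
\end{definition}

When $n=2$ every subharmonic function is $1$-pinched. Our main result is the
following.

\begin{theorem}\label{main}
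Let $D$ be the Euclidean Dirac operator on $\R^n$, $n\geq3$, and let
$\varphi\in C^2(\R^n)$.
\begin{enumerate}
\item If $\varphi$ is $\delta$-pinched, then for every $f$ with
$\int\frac{|f|^2}{\Delta\varphi}e^{-\varphi}<\infty$ there is $u$ such that
\[
Du=f\quad\text{and}\quad
\int_{\R^n}|u|^2e^{-\varphi}\leq
C(n,\delta)\int_{\R^n}\frac{|f|^2}{\Delta\varphi}e^{-\varphi}.
\]
\item Conversely, let $\Delta\varphi>0$ on a dense set and let $c>0$. If
$\Hor(\tau\varphi+\langle k,x\rangle,c\tau\Delta\varphi)$ holds for all
$\tau>0$ and $k\in\R^n$, then $\varphi$ is $c$-pinched.
\end{enumerate}
\end{theorem}

Pinching is preserved by positive multiples and by adding linear functions.
Thus it is necessary and sufficient for H\"ormander's estimate to hold
uniformly under these two operations, as it does in the plane. Nothing is
assumed about $\nabla\varphi$, higher derivatives of $\varphi$, or the size of
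$\Delta\varphi$. The $\delta$-pinched functions form a convex cone. Examples
of pinched functions are all convex functions with $\mu_n\leq C\mu_1$, and the
functions $(1+|x|^2)^{p/2}$ for $p>0$, which are not convex when $p<1$. The
counterexample of \cite{RZ} has $\kappa_\varphi=0$.

To state the result on manifolds, let $\Rm$ and $R^\bS$ be the curvatures of
$M$ and $\bS$. A positive $1$-Lipschitz function $\ell$ on $M$ is an
\emph{admissible scale} if at every $x$ the injectivity radius exceeds
$r=\ell(x)$ and
\begin{equation}\label{admissible}
r^2\|R^\bS\|_\infty+\big(r^2\|\Rm\|_\infty+r^3\|\nabla\Rm\|_\infty\big)
\big(1+r\|\nabla\varphi\|_\infty\big)\leq1,
\end{equation}
where the suprema are taken over $B(x,r)$.

\begin{theorem}\label{manifold}
For $n\geq3$ and $\delta>0$ there are constants $K,c>0$ with the following
property. Let $\bS$ be a Dirac bundle over an $n$-dimensional Riemannian
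manifold, and let $\varphi$ be $\delta$-pinched. If
$\Delta\varphi\geq K\ell^{-2}$ for some admissible scale $\ell$, then
$\Delta\varphi+2\lambda_\bS>0$ and
$\Hor\big(\varphi,c(\Delta\varphi+2\lambda_\bS)\big)$ holds.
\end{theorem}

The manifold need not be complete. Unlike in dimension two, the curvature is
treated as an error term and its sign is not used. As an example, take a Dirac
bundle of bounded curvature over hyperbolic space and
$\varphi=\tau\cosh d(\cdot,o)$. Then $\nabla^2\varphi=\varphi g$, and the
theorem applies for large $\tau$ with $\ell$ a small multiple of
$\varphi^{-1/3}$. Condition \eqref{JZ-condition} fails for this weight.

We turn to the value of the constant. For quadratic weights it can be found
exactly.

\begin{theorem}\label{quadratic}
Let $\varphi$ be a real polynomial of degree two on $\R^n$, $n\geq2$. If
$\kappa_\varphi>0$, then $\Hor(\varphi,\kappa_\varphi)$ holds. If
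$\nabla^2\varphi$ is invertible and $\Hor(\varphi,V)$ holds for a constant
$V>0$, then $V\leq\kappa_\varphi$.
\end{theorem}

The case $\varphi=|x|^2$ is due to Ren and Zhang. For $\varphi=\sum a_jx_j^2$
they obtained $V=3$ outside the unit ball when all $a_j$ are close to $1$
(Theorem 1.3 of \cite{RZ}). Theorem \ref{quadratic} gives $V=2(a_1+a_2)$ on the
whole space for all $a_1\leq\dots\leq a_n$ with $a_1+a_2>0$, including
indefinite forms. By localization we obtain

\begin{corollary}\label{asymptotic}
Let $\bS$ be any Dirac bundle over $M$, let $\Omega\subset\subset M$ be open,
and let $\varphi\in C^2(M)$ satisfy $\kappa_\varphi>0$ on $\overline\Omega$.
For each $\varepsilon\in(0,1)$, the property
$\Hor(\tau\varphi,(1-\varepsilon)\tau\kappa_\varphi)$ holds on $\Omega$ for all
large $\tau$.
\end{corollary}

Estimates with a large parameter belong to the theory of Carleman
inequalities; see Chapter VIII of \cite{H1}, and \cite{ST} for Dirac operators.
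There H\"ormander's condition for the Laplacian involves the traces of
$\nabla^2\varphi$ on the planes containing $\nabla\varphi$, which explains why
$\kappa_\varphi$ appears.

These results suggest that $\Hor(\varphi,\kappa_\varphi)$ might hold on $\R^n$
whenever $\kappa_\varphi\geq0$. For $n=2$ this is exactly the Euclidean case of
the theorem of Ji and Zhu. It is false in every higher dimension, and no
constant independent of $n$ repairs it.

\begin{theorem}\label{constant}
Let $\gamma_n$ be the supremum of the numbers $\gamma\geq0$ such that
$\Hor(\varphi,\gamma)$ holds for every smooth $\varphi$ on $\R^n$ whose Hessian
is bounded and satisfies $\nabla^2\varphi\geq\frac12I$. Then $\gamma_n<1$ for
all $n\geq3$, and $\gamma_n\leq Ce^{-cn}$ with absolute constants $C,c>0$.
\end{theorem}

The weights here are pinched and have $\kappa_\varphi\geq1$. One question
remains open: we do not know whether $\Hor(\varphi,c_n\kappa_\varphi)$ holds
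without pinching for some $c_n>0$, or even whether $\gamma_n>0$.

The proof of Theorem \ref{main} has two parts. Pinching forces $\Delta\varphi$
to be doubling. This lets us regularize $\varphi$ and deduce from Theorem
\ref{quadratic} an estimate with a local average of $\Delta\varphi$ in place of
$\Delta\varphi$. To recover $\Delta\varphi$ itself we prove a trace inequality
that is uniform in the linear part of the weight (Proposition \ref{trace}).

\section{Weighted $L^2$-estimates and solvability}

\subsection{Dirac bundles and notation}

We follow the conventions of \cite{JZ} and \cite{LM}. A Dirac bundle is a
bundle of Clifford modules with a metric and a metric connection, such that
unit vectors act isometrically and Clifford multiplication is parallel. Its
Dirac operator $D=\sum e_j\cdot\nabla_{e_j}$ is formally self-adjoint, and
$\lambda_\bS$ is the smallest eigenvalue of
$\frac12\sum e_i\cdot e_j\cdot R^\bS_{e_i,e_j}$. Endomorphisms are measured in
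the operator norm.

The Euclidean Dirac operator is $D=\sum e_j\partial_j$. Here the $e_j$ are
skew-adjoint endomorphisms of a nonzero finite-dimensional inner product space
$S$, and $e_ie_j+e_je_i=-2\delta_{ij}$. It has the same form in all orthonormal
coordinates, and $D^2=-\Delta$. None of our bounds depends on $S$. We write
$B_r$ for $B(0,r)\subset\R^n$.

\subsection{Duality and localization}

The first lemma is the usual duality argument of the $L^2$-method.

\begin{lemma}\label{duality}
$\Hor(\varphi,V)$ holds if and only if every smooth compactly supported section
$\psi$ satisfies
\begin{equation}\label{E}
\int_MV|\psi|^2e^{\varphi}\leq\int_M|D\psi|^2e^{\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the right side of \eqref{H}. If \eqref{E} holds, then
$|\int\langle\psi,f\rangle|^2\leq A\int|D\psi|^2e^\varphi$. By the Hahn--Banach
and Riesz theorems there is $u$ with $\int|u|^2e^{-\varphi}\leq A$ and
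$\int\langle D\psi,u\rangle=\int\langle\psi,f\rangle$ for all $\psi$.

Conversely, solve \eqref{Dirac} for $f=Ve^\varphi\psi$. Then $A$ is the left
side of \eqref{E}, and
$A=\int\langle D\psi,u\rangle\leq A^{1/2}(\int|D\psi|^2e^\varphi)^{1/2}$.
\end{proof}

From now on we work with \eqref{E}, where we allow $V$ to change sign. It holds
for a real bundle if and only if it holds for the complexification, so we take
all bundles to be complex. Changing $\varphi$ by a function bounded by $b$
costs at most a factor $e^{2b}$ when $V\geq0$.

\begin{lemma}\label{localization}
Let $E\subset M$ be compact. Let $\lambda$ be a positive $\frac12$-Lipschitz
function, defined on a set containing the balls $B(x,\lambda(x))$, $x\in E$.
For $x\in E$, assume that the injectivity radius at $x$ exceeds
$10\lambda(x)$, and that $|\Rm|\leq(10\lambda(x))^{-2}$ on $B(x,10\lambda(x))$.
Suppose \eqref{E} holds for sections supported in any one of the balls
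$B(x,\lambda(x))$, $x\in E$. Then it holds for sections supported in $E$, with
$V$ replaced by $V-C_n\lambda^{-2}$.
\end{lemma}

\begin{proof}
Choose a maximal disjoint family of balls $B(x_j,\lambda(x_j)/10)$ with
$x_j\in E$. The balls $B(x_j,\lambda(x_j)/2)$ cover $E$. On
$B(x_j,\lambda(x_j))$ we have $\frac12\leq\lambda/\lambda(x_j)\leq\frac32$, so
by volume comparison these larger balls have overlap at most $C_n$.
Normalizing standard cut-off functions, we get real
$\chi_j\in C_c^\infty(B(x_j,\lambda(x_j)))$ with $\sum\chi_j^2=1$ near $E$ and
$\sum|\nabla\chi_j|^2\leq C_n\lambda^{-2}$ on $E$. Since
$\sum\chi_j\nabla\chi_j=0$ on $E$,
\[
\sum_j|D(\chi_j\psi)|^2=|D\psi|^2+\sum_j|\nabla\chi_j|^2|\psi|^2 .
\]
Apply \eqref{E} to each $\chi_j\psi$ and add.
\end{proof}

\section{Quadratic weights}

\subsection{The estimate}

If $p$ is a convex polynomial of degree at most two, then
\begin{equation}\label{mixture}
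e^{p(x)}=\int e^{\langle k,x\rangle}\,dm(k)
\end{equation}
for a positive, possibly degenerate, Gaussian measure $m$. Averaging estimates
with linear weights in this way is a device familiar from the work of
Escauriaza, Kenig, Ponce and Vega on Schr\"odinger evolutions (see
\cite{EKPV}). We use it twice, once for $e^{-\varphi}$ and once for
$e^{\varphi}$.

\begin{proof}[Proof of the first assertion of Theorem \ref{quadratic}]
Put $\mu=\mu_2$, which is positive.

\emph{Step 1: the weight $\frac\mu2|x|^2$.} This case is in \cite{RZ}; we
include a short proof. Put $\sigma=e^{\varphi/2}\psi$,
$Z_j=\partial_j-\frac\mu2x_j$ and $P=\sum e_jZ_j$. Then
$e^{\varphi/2}D\psi=P\sigma$, and we must show $P^*P\geq2\mu$ in the unweighted
space $L^2$. The $Z_j$ commute and $[Z_j^*,Z_l]=\mu\delta_{jl}$. Hence
$P^2=-\sum Z_j^2$ and
\begin{equation}\label{algebra}
P^*P^2=P(PP^*+2\mu),\qquad
P^*P+PP^*=\sum_j(Z_j^*Z_j+Z_jZ_j^*)\geq n\mu .
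\end{equation}
Let $\mathcal F_m$ be the finite-dimensional space of $S$-valued Hermite
functions of degree $m$, spanned by the $Z^\alpha e^{-\mu|x|^2/4}s$ with
$|\alpha|=m$ and $s\in S$. These spaces are mutually orthogonal, $P$ raises the
degree by one, and $P^*$ lowers it by one.

Apply the first identity in \eqref{algebra} to the eigenvectors of $PP^*\geq0$
in $\mathcal F_{m-1}$. It shows that $P\mathcal F_{m-1}$ is spanned by
eigenvectors of $P^*P$ with eigenvalues at least $2\mu$. Its orthogonal
complement in $\mathcal F_m$ is therefore invariant under $P^*P$. This
complement is annihilated by $P^*$, so $P^*P\geq n\mu\geq2\mu$ there. Finite
sums of Hermite functions are dense in the Schwartz space, and the claim
follows.

\emph{Step 2: the weight $g(x_1)+\frac\mu2|x'|^2$,} where $x'=(x_2,\dots,x_n)$
and $g''$ is a constant not exceeding $\mu$. Put $s=e^\varphi\psi$ and
$W=-e_1\sum_{j\geq2}e_j(\partial_j-\mu x_j)$. Then
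\[
e^\varphi D\psi=e_1\big((\partial_1-g')s+Ws\big).
\]
Expanding the square and integrating by parts in $x_1$ gives
\begin{equation}\label{deficit}
\int\big(|D\psi|^2-(g''+\mu)|\psi|^2\big)e^\varphi
=\int_\R F_s(x_1)e^{-g(x_1)}\,dx_1,
\end{equation}
where
\[
F_s=\int_{\R^{n-1}}\big(|\partial_1s|^2+|Ws|^2
-2\re\langle s,\partial_1Ws\rangle-\mu|s|^2\big)e^{-\mu|x'|^2/2}\,dx' .
\]
For fixed $s\in C_c^\infty$, the function $F_s$ does not depend on $g$. By
Step 1 and a translation, \eqref{deficit} is nonnegative when
$g=\frac\mu2x_1^2-tx_1$, for every $t\in\R$. In general
$\frac\mu2x_1^2-g$ is convex, so by \eqref{mixture} the function $e^{-g}$ is a
positive superposition of the functions $e^{-\mu x_1^2/2+tx_1}$. Hence
\eqref{deficit} is nonnegative.

\emph{Step 3: the general case.} Diagonalize the Hessian and write
$\varphi=\varphi_0+p$ with $p=\frac12\sum_{j\geq3}(\mu_j-\mu)x_j^2$. Up to a
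translation in $x'$ and an additive constant, every weight
$\varphi_0+\langle k,x\rangle$ is of the form in Step 2, with $g''=\mu_1$. So
it satisfies \eqref{E} with $V=\mu_1+\mu_2$. Integrate in $k$ using
\eqref{mixture}.
\end{proof}

\subsection{Necessary conditions}

We test \eqref{E} on the complex exponentials familiar from inverse problems
(cf.\ \cite{ST}). Put $z=x_1+ix_2$ and
$\bar\partial=\frac12(\partial_1+i\partial_2)$. The operator
$(e_1+ie_2)^*(e_1+ie_2)=2-2ie_1e_2$ has eigenvalues $0$ and $4$, so there is a
unit vector $s_0\in S$ with $|(e_1+ie_2)s_0|=2$. For
$b\in C_c^\infty(\R^n,\mathbb C)$ and $t>0$, the section
$\psi=D(e^{-tz}b\,s_0)$ satisfies
\begin{equation}\label{test}
e^{tx_1}|D\psi|=|4t\bar\partial b-\Delta b|,\qquad
\big|e^{tx_1}|\psi|-2t|b|\big|\leq\sqrt2\,|\nabla b| .
\end{equation}

\begin{lemma}\label{necessary}
Let $q$ be a real quadratic form and $V>0$ a constant. If \eqref{E} holds for
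all the weights $q+\langle k,x\rangle$, then $V\leq\kappa_q$.
\end{lemma}

\begin{proof}
Write $q=\frac12\sum\mu_jx_j^2$ and $\kappa=\kappa_q$. Use the weight $q+2tx_1$
and the sections in \eqref{test}, divide by $4t^2$, and let $t\to\infty$. This
gives $V\int|b|^2e^q\leq\int|2\bar\partial b|^2e^q$. Take for $b$ the product
of $h(z)e^{-(\mu_1-\mu_2)z^2/8}$ and a function of the remaining variables.
Then
\[
V\int_{\mathbb C}|h|^2e^{\kappa|z|^2/4}\leq
\int_{\mathbb C}|2\bar\partial h|^2e^{\kappa|z|^2/4}
\qquad\text{for all }h\in C_c^\infty(\mathbb C).
\]
Let $\chi$ be a cut-off function equal to $1$ near $0$, and let $R\to\infty$.
The choice $h=\chi(z/R)$ excludes $\kappa\leq0$. For $\kappa>0$, the choice
$h=\chi(z/R)e^{-\kappa|z|^2/4}$ gives $V\leq\kappa$.
\end{proof}

If $\varphi$ is quadratic with invertible Hessian, adding a linear function to
it amounts to a translation and an additive constant. So Lemma \ref{necessary}
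completes the proof of Theorem \ref{quadratic}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose $\Delta\varphi(x_0)>0$, and let
$q(y)=\frac12\nabla^2\varphi(x_0)(y,y)$. Substitute $x=x_0+\tau^{-1/2}y$ and
$k=-\tau\nabla\varphi(x_0)+\tau^{1/2}k'$. Up to additive constants, the weights
converge locally uniformly to $q(y)+\langle k',y\rangle$ as $\tau\to\infty$.
Thus \eqref{E} holds for this weight with $V=c\Delta\varphi(x_0)$, for every
$k'$. By Lemma \ref{necessary},
$\kappa_\varphi(x_0)\geq c\Delta\varphi(x_0)>0$. Such points are dense, and
continuity finishes the proof.
\end{proof}

\section{Pinched weights on $\R^n$}

In this section $n\geq3$, and we may assume $\delta<1$. Constants $C,c>0$
depend only on $n$ and $\delta$.

\subsection{Growth of the Laplacian}

Let $\varphi$ be $\delta$-pinched and $w=\Delta\varphi$. Then
$|\mu_1|\leq\mu_2$ and $w-\mu_n\geq\mu_1+\mu_2\geq\delta w$. Also
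$w+(n-2)\mu_1=\sum_{j\geq2}(\mu_1+\mu_j)\geq(n-1)\delta w$. Hence, for unit
vectors $\nu$,
\begin{equation}\label{elliptic}
|\nabla^2\varphi|\leq w,\qquad
\delta w\leq w-\nabla^2\varphi(\nu,\nu)\leq\frac{(n-1)(1-\delta)}{n-2}\,w .
\end{equation}

Fix a radial, radially nonincreasing function $\eta\in C_c^\infty(B_1)$ of
integral $1$, positive on $\overline{B_{1/2}}$, and put
$\eta_r=r^{-n}\eta(\cdot/r)$. Whenever $\overline{B(x,r)}$ lies in the domain
of $\varphi$, define
\[
\Phi(x,r)=(\varphi*\eta_r)(x),\qquad\omega(x,r)=r^2(w*\eta_r)(x),\qquad
m(x,r)=\int_{B(x,r)}w .
\]
The next lemma shows in particular that $w$ is doubling. For a related property
of convex functions see \cite{KMW}.

\begin{lemma}\label{growth}
We have $c\,r^{2-n}m\leq\omega\leq Cr^{2-n}m$, and
\begin{equation}\label{doubling}
(n-2+\delta)m\leq r\partial_rm\leq Cm,\qquad
\delta\omega\leq r\partial_r\omega\leq C\omega .
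\end{equation}
Let $\partial^\alpha$ be a derivative in $(x,r)$ of order at most three. Then
$|\partial^\alpha\omega|\leq Cr^{-|\alpha|}\omega$, and
\begin{equation}\label{derivatives}
|\partial^\alpha\Phi|\leq Cr^{-|\alpha|}\omega
\quad\text{if }|\alpha|\geq2\text{ or }\partial^\alpha=\partial_r .
\end{equation}
Finally, $|\Phi(x,r)-\varphi(x)|\leq C\omega(x,r)$.
\end{lemma}

\begin{proof}
For smooth $\varphi$, the vector field $y\mapsto(wI-\nabla^2\varphi)(y-x)$ has
divergence $(n-1)w$. Therefore
\[
(n-1)m(x,r)=r\int_{\partial B(x,r)}\big(w-\nabla^2\varphi(\nu,\nu)\big),
\]
and this extends to $\varphi\in C^2$ by approximation. With \eqref{elliptic} it
gives $\frac{n-2}{1-\delta}m\leq r\partial_rm\leq\frac{n-1}{\delta}m$, which
implies the first part of \eqref{doubling}. In particular
$m(x,r)\leq Cm(x,r/2)$, so $\omega$ is comparable to $r^{2-n}m$. Regarding
$\eta$ as a function of the radius, we have
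$\omega(x,r)=r^{2-n}\int_0^1m(x,tr)|\eta'(t)|\,dt$. This gives the second part
of \eqref{doubling}.

Let $\zeta\in C_c^\infty(B_1)$ be the radial function with
$\nabla\zeta(y)=-y\eta(y)$, and put $\zeta_r=r^{-n}\zeta(\cdot/r)$. Integration
by parts gives $\partial_r\Phi=r\,w*\zeta_r$. Also
$\nabla_x^2\Phi=(\nabla^2\varphi)*\eta_r$. In these two formulas, and in the
definition of $\omega$, let all further derivatives fall on the kernel. Since
$|\nabla^2\varphi|\leq w$, each derivative in the statement is bounded by
$Cr^{2-n-|\alpha|}m\leq Cr^{-|\alpha|}\omega$.

Finally, \eqref{doubling} gives $\omega(x,s)\leq(s/r)^\delta\omega(x,r)$ for
$s\leq r$. Hence
$|\Phi(x,r)-\varphi(x)|\leq C\int_0^r\omega(x,s)\frac{ds}s\leq C\omega(x,r)$.
\end{proof}

Let $\mathcal P$ be the set of $\delta$-pinched functions $h$ on $B_4$ such
that $\Delta h$ is bounded and $\int_{B_4}\Delta h\leq1$.

\begin{lemma}\label{normalized}
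Let $h\in\mathcal P$ and $w=\Delta h$. After subtracting an affine function
from $h$, we have on $B_2$
\begin{equation}\label{gradient}
|h|\leq C,\qquad|\nabla h|^2\leq C+C\int_0^1r^{\delta/2-1}\,(w*\eta_r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{growth} to $h$. For $x\in B_2$ and $r\leq1$ it gives
$\omega(x,r)\leq Cr^\delta$. Normalize $h$ so that $\Phi(\cdot,1)$ and its
gradient vanish at $0$. By \eqref{derivatives} both are then bounded by $C$ on
$B_2$, and so $|h|\leq C$. Integrating the bound for $\partial_r\nabla_x\Phi$
gives $|\nabla h|\leq C+C\int_0^1\omega r^{-2}dr$. By the Cauchy--Schwarz
inequality,
\[
\Big(\int_0^1\frac{\omega}{r^2}\,dr\Big)^2
\leq\int_0^1r^{\delta/2-1}dr\int_0^1\frac{\omega^2}{r^{3+\delta/2}}\,dr
\leq C\int_0^1r^{\delta/2-1}\frac{\omega}{r^2}\,dr .\qedhere
\]
\end{proof}

\subsection{A trace inequality}

The point of the following proposition is that $C$ does not depend on $k$.

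\begin{proposition}\label{trace}
For $h\in\mathcal P$, $k\in\R^n$ and $\sigma\in C_c^\infty(\R^n,S)$,
\[
\int_{B_1}\Delta h\,|\sigma|^2\leq
C\int_{\R^n}\big(|D\sigma-k\cdot\sigma|^2+|\sigma|^2\big).
\]
\end{proposition}

The symbol of $D-k\cdot$ is singular on a sphere of codimension two and radius
$|k|$. We first treat frequencies near one point of this sphere. For $t>0$ put
\[
L_t=\partial_2-\frac{i}{2t}\Delta,\qquad
\|a\|_t^2=\int_{\R^n}\big(|a|^2+|\partial_1a|^2+|L_ta|^2\big).
\]
For $\varepsilon\in(0,1)$, let $\mathcal A_t$ be the space of complex Schwartz
functions whose Fourier transform is supported in
$\overline{B_{\varepsilon t}}$.

\begin{lemma}\label{cap}
If $\varepsilon=\varepsilon(n,\delta)$ is small enough, then
$\int_{B_1}\Delta h\,|a|^2\leq C\|a\|_t^2$ for all $h\in\mathcal P$, $t>0$ and
$a\in\mathcal A_t$.
\end{lemma}

\begin{proof}
We use a multiplier identity of Morawetz type, and bound its error terms by the
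inequality being proved. Fix $\Lambda>0$. Let $Q$ be the best constant in the
asserted inequality over all $t>0$, all $a\in\mathcal A_t$, and all
$h\in\mathcal P$ with $\Delta h\leq\Lambda$. Then $Q\leq\Lambda<\infty$. We
bound $Q$ independently of $\Lambda$. The constants below do not depend on
$\Lambda$ or $\varepsilon$.

Fix such an $h$, normalized as in Lemma \ref{normalized}, and put $w=\Delta h$.
For $x\in B_3$, the function $4^{2-n}h(x+\cdot/4)$ belongs to $\mathcal P$ and
has Laplacian at most $\Lambda$. For $a\in\mathcal A_t$, the function
$\tilde a=a(x+\cdot/4)$ belongs to $\mathcal A_{t/4}$, and
$\|\tilde a\|_{t/4}^2\leq4^n\|a\|_t^2$. Hence
$\int_{B(x,1/4)}w|a|^2\leq4^nQ\|a\|_t^2$. Covering $B_3$ by such balls gives
\begin{equation}\label{bigger}
\int_{B_3}w|a|^2\leq CQ\|a\|_t^2\qquad\text{for all }a\in\mathcal A_t .
\end{equation}

Now let $\|a\|_t=1$. Translations preserve $\mathcal A_t$ and its norm, so
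\eqref{bigger} gives $\int_{B_2}(w*\eta_r)|a|^2\leq CQ$ for $r\leq1$. By
\eqref{gradient},
\begin{equation}\label{error1}
\int_{B_2}|\nabla h|^2|a|^2\leq C(1+Q).
\end{equation}
Put $J=t^{-1}\im(\bar a\nabla a)$. The functions $t^{-1}\partial_ja$ lie in
$\mathcal A_t$ and have norm at most $\varepsilon$. So \eqref{bigger} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{error2}
\int_{B_2}w|J|\leq C\varepsilon Q .
\end{equation}

We have the pointwise identities
\[
\partial_1|a|^2=2\re(\bar a\,\partial_1a),\qquad
\partial_2|a|^2+\operatorname{div}J=2\re(\bar a\,L_ta).
\]
Fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and
denote derivatives of $h$ and $\chi$ by subscripts. Multiply the identities by
$\chi h_1$ and $\chi h_2$ respectively, add, and integrate by parts:
\begin{align*}
\int\chi(h_{11}+h_{22})|a|^2={}&-\int\chi\langle\nabla h_2,J\rangle
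-\int h_1\big(\chi_1|a|^2+2\chi\re(\bar a\,\partial_1a)\big)\\
&-\int h_2\big(\chi_2|a|^2+\langle\nabla\chi,J\rangle
+2\chi\re(\bar a\,L_ta)\big).
\end{align*}
By pinching, the left side is at least $\delta\int_{B_1}w|a|^2$. Since
$|\nabla h_2|\leq w$, the first term on the right is bounded by
\eqref{error2}. The other two are bounded by
\[
C\int_{B_2}|\nabla h||a|\big(|a|+|\partial_1a|+|L_ta|+t^{-1}|\nabla a|\big)
\leq C(1+Q)^{1/2},
\]
where we used \eqref{error1}. Taking the supremum over $h$, $t$ and $a$ gives
\[
\delta Q\leq C\varepsilon Q+C(1+Q)^{1/2}.
\]
Choose $\varepsilon$ with $C\varepsilon\leq\delta/2$. Since $Q$ is finite, it
is bounded in terms of $n$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
Normalize $h$ as in Lemma \ref{normalized}, and let $w$, $\chi$, $\varepsilon$
be as above. For $v\in C_c^\infty(B_2,S)$,
\[
\int(w+|\nabla h|^2)e^h|v|^2=-\int\langle\nabla e^h,\nabla|v|^2\rangle
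\leq\int e^h\big(|\nabla h|^2|v|^2+|\nabla v|^2\big).
\]
Since $|h|\leq C$, we get $\int w|v|^2\leq C\int|\nabla v|^2$. Replacing $v$ by
$\chi v$, we find for every Schwartz function $v$ that
\begin{equation}\label{H1}
\int_{B_1}w|v|^2\leq C\int\big(|\nabla v|^2+|v|^2\big).
\end{equation}
This settles the case $k=0$, because $\int|D\sigma|^2=\int|\nabla\sigma|^2$.

Let $t=|k|>0$. Clifford multiplication by $i\xi-k$ has norm at most $|\xi|+t$,
and its square is the scalar $|\xi|^2-t^2+2i\langle k,\xi\rangle$. By
Plancherel's theorem,
\[
\int|D\sigma-k\cdot\sigma|^2\geq\int d(\xi)^2|\hat\sigma(\xi)|^2\,d\xi,\qquad
d(\xi)=\frac{\big||\xi|^2-t^2+2i\langle k,\xi\rangle\big|}{|\xi|+t}.
\]
So it suffices to prove
\begin{equation}\label{scalar}
\int_{B_1}w|\sigma|^2\leq C\int(1+d^2)|\hat\sigma|^2 .
\end{equation}

The zero set of $d$ is $\Sigma=\{|\xi|=t,\ \langle k,\xi\rangle=0\}$. Choose
points $\xi^1,\dots,\xi^l\in\Sigma$ with $l\leq C$, and a smooth partition of
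unity $p_0,\dots,p_l$ on $\R^n$, such that $p_j$ is supported in
$B(\xi^j,\varepsilon t)$ for $j\geq1$ and $p_0$ vanishes within distance
$\varepsilon t/4$ of $\Sigma$. Define $\sigma_j$ by
$\hat\sigma_j=p_j\hat\sigma$. It is enough to prove \eqref{scalar} for each
$\sigma_j$.

By homogeneity in $(\xi,k)$, we have $d(\xi)\geq c|\xi|$ on the support of
$p_0$. Thus \eqref{H1} gives \eqref{scalar} for $\sigma_0$. For $j\geq1$,
rotate coordinates so that $k=(t,0,\dots,0)$ and $\xi^j=(0,t,0,\dots,0)$.
Rotations preserve $\mathcal P$. For $|\theta|\leq\varepsilon t$,
\[
d(\xi^j+\theta)\geq
\frac23\Big|\theta_2+\frac{|\theta|^2}{2t}+i\theta_1\Big| .
\]
The symbols of $L_t$ and $\partial_1$ are $i(\theta_2+|\theta|^2/2t)$ and
$i\theta_1$. So Lemma \ref{cap}, applied to the components of
$e^{-itx_2}\sigma_j$, gives \eqref{scalar} for $\sigma_j$.
\end{proof}

\subsection{The weighted estimate}

We prove a local form of Theorem \ref{main}(1), which will also be used on
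manifolds. The radius function $\rho$ and the regularization below are modelled
on those used for doubling weights in the complex plane by Christ \cite{C} and
by Marco, Massaneda and Ortega-Cerd\`a \cite{MMO}.

\begin{proposition}\label{local}
There are $K_0,c>0$, depending only on $n$ and $\delta$, with the following
property. Let $\varphi$ be $\delta$-pinched on $B_{4R}$, and suppose
$R^{2-n}\int_{B(x,R)}\Delta\varphi\geq K_0$ for all $x\in B_{2R}$. Then
\[
c\int\Delta\varphi\,|\psi|^2e^\varphi\leq\int|D\psi|^2e^\varphi
\qquad\text{for all }\psi\in C_c^\infty(B_R,S).
\]
\end{proposition}

\begin{proof}
By scaling we take $R=1$. Let $N$ be a large number, to be fixed in Step 2.
Until then no constant depends on $N$. Choose $K_0$ so that $\omega(x,1)>N$ on
$B_2$.

\emph{Step 1: regularization.} We have $\omega(x,r)\to0$ as $r\to0$. By
\eqref{doubling} and the implicit function theorem, the equation
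\[
\omega(x,\rho(x))=N
\]
defines a smooth function $\rho:B_2\to(0,1)$. Differentiate this equation,
using $\partial_r\omega\geq\delta N/\rho$ and
$|\partial^\alpha\omega|\leq CN\rho^{-|\alpha|}$. The factor $N$ cancels, and
we get $|\nabla^j\rho|\leq C\rho^{1-j}$ for $j=1,2,3$.

For $\beta\in(0,1)$ put $r=\beta\rho$ and $\tilde\varphi(x)=\Phi(x,r(x))$. Then
$|\nabla^jr|\leq C\beta^jr^{1-j}$. Write $\omega$ for $\omega(x,r(x))$. The
chain rule and \eqref{derivatives} give
\[
|\nabla^2\tilde\varphi-\nabla_x^2\Phi|\leq C\beta\omega r^{-2},\qquad
|\nabla^3\tilde\varphi|\leq C\omega r^{-3}.
\]
The trace of $\nabla_x^2\Phi=(\nabla^2\varphi)*\eta_r$ on any $2$-plane is at
least $\delta\omega r^{-2}$. Fix $\beta=\beta(n,\delta)$ so small that
$\kappa_{\tilde\varphi}\geq\frac\delta2\omega r^{-2}$. By \eqref{doubling} we
have $cN\leq\omega\leq N$. Hence on $B_2$
\begin{equation}\label{regular}
\kappa_{\tilde\varphi}\geq cN\rho^{-2},\qquad
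|\nabla^3\tilde\varphi|\leq CN\rho^{-3},\qquad
|\tilde\varphi-\varphi|\leq CN .
\end{equation}

\emph{Step 2: the estimate with $\rho^{-2}$.} Put $\lambda=N^{-1/3}\rho$. For
large $N$ this function is $\frac12$-Lipschitz and $\lambda\leq\rho/4$. Let
$x\in B_1$. By \eqref{regular}, on $B(x,\lambda(x))$ the function
$\tilde\varphi$ differs by at most $C$ from its second order Taylor polynomial
at $x$. So Theorem \ref{quadratic} gives \eqref{E} for sections supported in
this ball, with weight $\tilde\varphi$ and $V=cN\rho^{-2}$. By Lemma
\ref{localization}, it holds for all $\psi\in C_c^\infty(B_1,S)$ with
\[
V=(cN-C_nN^{2/3})\rho^{-2}.
\]
Fix $N=N(n,\delta)$ so large that $V\geq\rho^{-2}$. The last bound in
\eqref{regular} now gives
\begin{equation}\label{averaged}
\int\rho^{-2}|\psi|^2e^\varphi\leq C\int|D\psi|^2e^\varphi .
\end{equation}

\emph{Step 3: the estimate with $\Delta\varphi$.} For $x\in B_1$, use the
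coordinates $y$ given by $y\mapsto x+\rho(x)y/4$. In these coordinates
$\varphi$ is $\delta$-pinched near $\overline{B_4}$, and
$\int_{B_4}\Delta_y\varphi\,dy\leq C$ because $\omega(x,\rho(x))=N$. Thus
$\varphi/C\in\mathcal P$. By Lemma \ref{normalized} there are $k\in\R^n$ and
$b\in\R$ with $|\varphi-2\langle k,y\rangle-b|\leq C$ for $|y|<1$.

Let $\psi$ be supported in $B(x,\rho(x)/4)$, and apply Proposition \ref{trace}
to $\sigma=e^{\langle k,y\rangle}\psi$. We have
$D_y\sigma-k\cdot\sigma=e^{\langle k,y\rangle}D_y\psi$. Returning to the
original coordinates, we obtain
\begin{equation}\label{fine}
\int\Delta\varphi\,|\psi|^2e^\varphi\leq
C\int\big(|D\psi|^2+\rho^{-2}|\psi|^2\big)e^\varphi
\end{equation}
for all $\psi$ supported in $B(x,\lambda(x))$, where $\rho$ is comparable to
$\rho(x)$. By Lemma \ref{localization}, \eqref{fine} holds for all
$\psi\in C_c^\infty(B_1,S)$ with a larger constant. Together with
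\eqref{averaged}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We may assume $m(0,R_0)>0$ for some $R_0$, since otherwise $f=0$. For
$R\geq R_0$ and $x\in B_{2R}$, \eqref{doubling} gives
\[
m(x,R)\geq c\,m(x,3R)\geq c\,m(0,R)\geq c\,(R/R_0)^{n-2+\delta}m(0,R_0).
\]
So Proposition \ref{local} applies for all large $R$, with the same constant.
Lemma \ref{duality} finishes the proof.
\end{proof}

\section{Dirac bundles over Riemannian manifolds}

We compare $D$ with a Euclidean Dirac operator. Suppose that the injectivity
radius at $x_0$ exceeds $1$, and that on $B(x_0,1)$ we have $|R^\bS|\leq1$ and
$|\Rm|+|\nabla\Rm|\leq A\leq1$. Use normal coordinates at $x_0$. Extend the
coordinate basis at $x_0$ to an orthonormal frame $E_j$ by radial parallel
transport, and trivialize $\bS$ in the same way. Clifford multiplication by
$E_j$ is then a constant matrix $e_j$. Put $D_0=\sum e_j\partial_j$.

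For $|x|\leq c_n$, the standard estimates in normal coordinates, obtained from
the Jacobi equation and its first derivative, are
\begin{equation}\label{normal}
|E_j-\partial_j|\leq C_nA|x|^2,\qquad|\Gamma_{ij}^l|\leq C_nA|x| .
\end{equation}
The connection form of $\bS$ in the radial gauge is at most $C_n|x|$.

Let $\psi$ be supported in $B_\theta$, where $\theta\leq c_n$, and write
$\|\psi\|^2=\int|\psi|^2e^\varphi dx$. Apply the identity
$\int|\partial\sigma|^2dx=\int|D_0\sigma|^2dx$ to $\sigma=e^{\varphi/2}\psi$.
It gives
$\|\partial\psi\|\leq\|D_0\psi\|+C_n\|\nabla\varphi\|_\infty\|\psi\|$.
Therefore
\begin{equation}\label{comparison}
\|D\psi-D_0\psi\|\leq
C_nA\theta^2\big(\|D_0\psi\|+\|\nabla\varphi\|_\infty\|\psi\|\big)
+C_n\theta\|\psi\| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{manifold}]
We choose first a small $\theta$ and then a large $K\geq4$, both depending only
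on $n$ and $\delta$. The other constants will not depend on $K$.

Fix $x_0$ and rescale the metric so that $\ell(x_0)=1$. By \eqref{admissible},
the discussion above applies with $A\|\nabla\varphi\|_\infty\leq1$. On
$B_{4\theta}$ we have $\frac12\leq\ell\leq2$, so $\Delta\varphi\geq K/4\geq1$.
By \eqref{normal} and the bound $|\nabla^2\varphi|\leq\Delta\varphi$,
\[
|\partial_i\partial_j\varphi-\nabla^2\varphi(E_i,E_j)|
\leq C_n\theta\,\Delta\varphi\qquad\text{on }B_{4\theta}.
\]
Thus, for small $\theta$, the function $\varphi$ is $\frac\delta2$-pinched on
$B_{4\theta}$ for the Euclidean metric, and its Euclidean Laplacian is at least
$\frac12\Delta\varphi$. Also, for small $\theta$, the right side of
\eqref{comparison} is at most $\frac12\|D_0\psi\|+\|\psi\|$.

If $K$ is large, Proposition \ref{local} applies with $R=\theta$. For $\psi$
supported in $B_\theta$ it gives
\[
c\int\Delta\varphi\,|\psi|^2e^\varphi dx\leq\|D_0\psi\|^2
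\leq8\|D\psi\|^2+8\|\psi\|^2 .
\]
The Riemannian volume is comparable to $dx$. Undoing the scaling, we get
\eqref{E} with $V=c\Delta\varphi-C\ell^{-2}$ for sections supported in any ball
$B(x_0,\theta\ell(x_0))$. Lemma \ref{localization} with $\lambda=\theta\ell$
extends this to all compactly supported sections, with a larger $C$.

For large $K$ we have $V\geq\frac c2\Delta\varphi$ and
$|\lambda_\bS|\leq C_n\ell^{-2}\leq\frac14\Delta\varphi$. The theorem follows
from Lemma \ref{duality}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymptotic}]
After one rescaling of the metric, the comparison above applies at every
$x_0\in\overline\Omega$. We use it for the weight $\tau\varphi$, with
$\theta=R\tau^{-1/2}$ and $R$ fixed. All error terms below are uniform in $x_0$
as $\tau\to\infty$.

On $B_\theta$ the weight differs by $o(1)$ from its second order Taylor
polynomial, whose Hessian is $\tau\nabla^2\varphi(x_0)$. By Theorem
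\ref{quadratic},
\[
\|D_0\psi\|^2\geq(1-o(1))\,\tau\kappa_\varphi(x_0)\|\psi\|^2 .
\]
The right side of \eqref{comparison} is $o(1)\|D_0\psi\|+O(1)\|\psi\|$, which
is therefore $o(1)\|D_0\psi\|$. So \eqref{E} holds on these balls with
$V=(1-o(1))\tau\kappa_\varphi$. By Lemma \ref{localization} it holds on
$\Omega$ with $V=(1-o(1))\tau\kappa_\varphi-C_n\tau R^{-2}$. Choose first $R$
and then $\tau$ large, and apply Lemma \ref{duality}.
\end{proof}

\section{The constant for convex weights}

In a limit of strongly anisotropic weights, \eqref{E} becomes a statement about
logarithmic convexity of weighted norms of Schr\"odinger waves. Such convexity
holds for Gaussian weights \cite{EKPV}. The next lemma shows that it fails for
some convex weights. Let $U(s,y)$ be the solution on $\R\times\R$ of
\[
i\partial_sU=\tfrac12\partial_y^2U,\qquad U(0,y)=(1+2y^2)e^{-y^2}.
\]
It and its derivatives have Gaussian decay in $y$, locally uniformly in $s$.

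\begin{lemma}\label{concave}
There is a smooth convex function $G$ on $\R$, with $G''$ compactly supported,
such that $\Psi(s)=\log\int_\R|U(s,y)|^2e^{G(y)}dy$ satisfies $\Psi''(0)<0$.
\end{lemma}

\begin{proof}
The equation gives $\partial_s^2|U|^2=\frac12\partial_y^2T$, where
$T=|\partial_yU|^2-\re(\bar U\partial_y^2U)$. We have $T(0,0)=-2$. Choose a
smooth $g$ such that $g''$ is nonnegative, not identically zero, and compactly
supported in $\{T(0,\cdot)<0\}$. At $s=0$,
\[
\frac{d^2}{ds^2}\int g|U|^2dy=\frac12\int g''T\,dy<0 .
\]
Take $G=\varepsilon g$. Since $\int|U|^2dy$ does not depend on $s$,
\[
\Psi''(0)=\varepsilon\,\frac{\int g''(y)T(0,y)\,dy}{2\int|U|^2dy}
+O(\varepsilon^2),
\]
which is negative for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
By Lemma \ref{duality} and scaling, \eqref{E} holds with $V=\gamma_n\kappa$ for
every $\kappa>0$ and every smooth weight with bounded Hessian
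$\nabla^2\varphi\geq\frac\kappa2I$. Put $m=n-2$ and
$y=\sqrt t\,(x_3,\dots,x_n)$, and take
\[
\varphi=\frac\kappa4|x|^2+2tx_1+\sum_{j=1}^mG(y_j).
\]
Use the sections in \eqref{test} with $b(x)=a(z,y)$, where
$a\in C_c^\infty(\mathbb C\times\R^m)$. Then $|\nabla b|=O(\sqrt t)$ and
$\Delta b=t\Delta_ya+O(1)$. Change variables to $(z,y)$, divide by $4t^2$, and
let $t\to\infty$. This gives
\[
\gamma_n\kappa\int|a|^2e^{\frac\kappa4|z|^2+\sum G(y_j)}\leq
\int\big|2\bar\partial a-\tfrac12\Delta_ya\big|^2
e^{\frac\kappa4|z|^2+\sum G(y_j)} .
\]
Since $G$ has linear growth, a cut-off in $y$ allows us to take
$a=h(z)\prod_jU(x_2,y_j)$ with $h\in C_c^\infty(\mathbb C)$. The product is
annihilated by $2\bar\partial-\frac12\Delta_y$. Hence
\begin{equation}\label{planar}
\gamma_n\kappa\int_{\mathbb C}|h|^2e^\Theta\leq
\int_{\mathbb C}|2\bar\partial h|^2e^\Theta,\qquad
\Theta=\frac\kappa4|z|^2+m\Psi(x_2).
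\end{equation}
Multiplying $h$ by the exponential of a holomorphic affine function, we may
assume $\Psi(0)=\Psi'(0)=0$. Put $\beta=-\Psi''(0)>0$. Let $\chi$ be a fixed
real cut-off function with small support, equal to $1$ near $0$.

First take $h=\chi e^{-\Theta}$. After an integration by parts, \eqref{planar}
reads
\[
\gamma_n\kappa\int\chi^2e^{-\Theta}\leq
\int\big(|\nabla\chi|^2+(\kappa+m\Psi''(x_2))\chi^2\big)e^{-\Theta}.
\]
As $\kappa\to\infty$, the measure $e^{-\Theta}$ on the support of $\chi$
concentrates at $0$. So $\gamma_n\kappa\leq\kappa-m\beta+o(1)$. Taking one
sufficiently large $\kappa$ shows that $\gamma_n<1$.

Next take $\kappa=m\beta/2$ and $h=\chi e^{-m\beta z^2/8}$. Since
$2x_2^2=|z|^2-\re z^2$,
\[
\Theta-\frac{m\beta}4\re z^2=m\Big(-\frac\beta8|z|^2+O(|z|^3)\Big).
\]
On the support of $\chi$ this lies between $-m\beta|z|^2/4$ and
$-m\beta|z|^2/16$. So the left side of \eqref{planar} is at least $c\gamma_n$,
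and the right side is at most $Ce^{-cm}$. The constants depend only on $G$ and
$\chi$, which do not depend on $n$. This proves $\gamma_n\leq Ce^{-cn}$.
\end{proof}

\end{document}
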